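\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{url}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fI}{\mathfrak{I}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Multiplicatively Dependent Orbits: A Short Proof]{A Short Proof of Effective Bounds on Multiplicatively Dependent Orbits Modulo $\cS$-Integers}
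\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the effective bounds of R.~Li and I.~E.~Shparlinski (2020) on the $\cS$-height of polynomial values and on the height of algebraic integers with multiplicatively dependent iterates. The proof applies Matveev's bound for linear forms in logarithms once, at one archimedean place. It uses no $p$-adic linear forms and no results on decomposable form, unit or superelliptic equations. It also needs only two distinct roots instead of three, and it improves the dependence on $\cS$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\K$ be a number field with ring of integers $\fo$. The iterates of $f\in\fo[X]$ are given by
\[
f^{(0)}(X)=X,\qquad f^{(n)}(X)=f\bigl(f^{(n-1)}(X)\bigr),\quad n\ge 1.
\]
If $\deg f\ge2$, then by Northcott~\cite{North} only finitely many $\alpha\in\K$ have two equal iterates. B\'erczes, Ostafe, Shparlinski and Silverman~\cite{BOSS} have obtained analogues in which equality is weakened to multiplicative dependence modulo a finitely generated group. These depend on the theorems of Roth and Faltings and give no bound on the height of $\alpha$.

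Li and Shparlinski~\cite{LS} have found such bounds for $\alpha\in\fo$. Given a finite set $\cS$ of places, they treat the relation
\begin{equation}
\label{eq:int}
f^{(n)}(\alpha)=a f^{(m)}(\alpha),\qquad m>n\ge0,
\end{equation}
with an $\cS$-integer $a$, and the relation
\begin{equation}
\label{eq:dep}
f^{(m)}(\alpha)^r=u f^{(n)}(\alpha)^s,\qquad m>n\ge1,
\end{equation}
with an $\cS$-unit $u$ and integers $(r,s)\ne(0,0)$. Both results come from a bound on the $\cS$-height of $f(\alpha)^{-1}$, which extends a theorem of Bugeaud, Evertse and Gy\H{o}ry~\cite{BEG} to number fields.

The proof of this bound in~\cite{LS} converts $f(\alpha)$ into a small value of a binary form and applies the theorem of Gy\H{o}ry and Yu~\cite{GY} on decomposable form equations. That theorem is deduced from bounds for $\cS$-unit equations, which require complex and $p$-adic linear forms in logarithms and estimates for fundamental $\cS$-units that are uniform in $\cS$. For~\eqref{eq:dep}, the proof also uses a case analysis from~\cite{BOSS} and the bounds of~\cite{BEGsuper} for hyperelliptic and superelliptic equations. We know of no other proof over number fields.

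\subsection{New results}
We prove~\cite[Theorems~2.1--2.3]{LS} directly, in a stronger form. Apart from textbook algebraic number theory and properties of heights, the only input is Matveev's bound~\cite{Mat} for complex logarithms, which is one of the ingredients of~\cite{GY}.

The idea is as follows. After adjoining one root, $f$ becomes a constant times a product $f_1f_2$ of coprime monic polynomials, and we consider
\[
\xi=f_1(\alpha)^{\deg f_2}/f_2(\alpha)^{\deg f_1}.
\]
Since $\alpha$ is an algebraic integer, it has a conjugate of modulus at least $e^{h(\alpha)}$. The corresponding conjugate of $\xi$ is $1+O(e^{-h(\alpha)})$, so no other place has to be examined. The ideal factorisation of $\xi$ can be read off from that of $f(\alpha)$. Minkowski's theorem turns it into a factorisation into numbers, up to an element of a group that does not depend on $\cS$. Matveev's bound then applies, and one congruence settles both~\eqref{eq:int} and~\eqref{eq:dep}.

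The closest earlier argument is that of Gross and Vincent~\cite{GV}, who bound $\cS$-parts of polynomial values over $\Z$ by complex logarithms alone. The use of Matveev's bound in their argument, which avoids a factor given by the largest prime of $\cS$, is pointed out in~\cite[Section~9]{BEG}. Dividing the coefficients of a linear form by the height of its last term goes back to Feldman and Baker, see~\cite{Bug}. Lemma~\ref{lem:ideal} below is a version for ideals of the known bounds on approximation by finitely generated groups, see~\cite{Bom} and~\cite[Section~4.2]{EG}, and see~\cite{CP} for a recent application of these to polynomial values. Treating an unknown exponent as a coefficient of the linear form is the device of Schinzel and Tijdeman~\cite{ST}. The congruence in Section~\ref{sec:orbits} is taken from~\cite{LS}, which follows~\cite{BOSS}. Our contribution is to combine these ideas into one argument that works over any number field and covers all three theorems.

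\subsection{General notation and conventions}
We put $d=[\K:\Q]$ and $\fd=\deg f$. The set $\cS$ consists of all archimedean places of $\K$ and the places of $t\ge0$ distinct prime ideals $\fp_1,\ldots,\fp_t$, and $\fo_\cS$ is the ring of $\cS$-integers. We write $[\beta]$ for the fractional ideal generated by $\beta$, $\Nm(\fa)$ for the absolute norm of $\fa$, and
\[
\log^+x=\log\max\{x,1\},\qquad \log^*x=\log\max\{x,e\}.
\]

The constants $c_i$ and $C_i$, and those implied by $\ll$ and $O$, are positive, effectively computable and depend only on $\K$ and $f$. In particular, they do not depend on $\cS$.

Let $|\cdot|_v$ extend a standard absolute value of $\Q$ and let $\ell_v$ be the local degree at $v$. The \emph{$\cS$-height} of $\beta\in\K$ is
\[
h_\cS(\beta)=\sum_{v\in\cS}\frac{\ell_v}{d}\log^+|\beta|_v .
\]
The same sum over all places is the absolute logarithmic height $h(\beta)$. For non-zero $\beta\in\fo$, let $\fI(\beta)$ be the largest divisor of $[\beta]$ coprime to $\fp_1\cdots\fp_t$. Since $h(\beta)=h(\beta^{-1})$, we have
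\begin{equation}
\label{eq:split}
h(\beta)=h_\cS(\beta^{-1})+\frac1d\log\Nm(\fI(\beta)).
\end{equation}

For a non-constant rational function $\varphi$ with algebraic coefficients, there is an effectively computable $C(\varphi)$ such that
\begin{equation}
\label{eq:funct}
|h(\varphi(x))-h(x)\deg\varphi|\le C(\varphi)
\end{equation}
for all algebraic $x$ other than its poles, see~\cite[Theorem~3.11]{Silv} or~\cite[Proposition~3.2]{Zan}.

\section{Main Results}

\subsection{Heights of \texorpdfstring{$\cS$}{S}-parts of polynomial values}
Fix any root $\theta$ of $f$, and put $\F=\K(\theta)$ and $\delta=[\F:\K]$. Our bounds depend on $\cS$ through
\[
\Omega=\prod_{i=1}^t\bigl(64\log\Nm(\fp_i)\bigr)
\qquad\text{and}\qquad
\Psi=\Omega^{\delta}\log^*\Omega .
\]
Note that $\Psi\ge\Omega\ge1$.

\begin{theorem}
\label{thm:part}
Suppose that $f\in\fo[X]$ has at least two distinct roots, and let $\alpha\in\fo$ satisfy $f(\alpha)\ne0$.
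\begin{itemize}
\item[(a)] If $\fI(f(\alpha))=\fb^{b}$ for an ideal $\fb\subseteq\fo$ and an integer $b\ge1$, then
\[
h(\alpha)<c_0\Psi\,\bigl(\log\Nm(\fb)+1\bigr).
\]
\item[(b)] With $\eta^{-1}=c_1\Psi$, we have
\[
h_\cS\bigl(f(\alpha)^{-1}\bigr)<(1-\eta)\bigl(h(f(\alpha))+1\bigr).
\]
\end{itemize}
\end{theorem}

One can always take $b=1$ in~(a). Larger values of $b$ are needed only for Theorem~\ref{thm:dep}.

\subsection{Points with multiplicatively dependent iterates}

\begin{theorem}
\label{thm:int}
Suppose that $f\in\fo[X]$ has at least two distinct roots and that $0$ is not periodic for $f$. Every $\alpha\in\fo$ that satisfies a relation~\eqref{eq:int} with $a\in\fo_\cS$ has
\[
h(\alpha)<c_2\Psi .
\]
\end{theorem}

One root is not enough: take $\K=\Q$, $\cS=\{\infty,2\}$, $f=(X-1)^3$, $(m,n)=(1,0)$ and $\alpha=1+2^j$ with $j\ge1$.

\begin{theorem}
\label{thm:dep}
Let $f$ be as in Theorem~\ref{thm:int}. Every $\alpha\in\fo$ that satisfies a relation~\eqref{eq:dep} with $u\in\fo_\cS^*$ and $(r,s)\ne(0,0)$ has
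\[
h(\alpha)<c_3\Psi .
\]
\end{theorem}

\subsection{Comparison with the earlier bounds}
Let $D$ be the degree over $\K$ of the splitting field of $f$, and let $\fh$ be the class number of that field. Put
\[
P=\max_{i}\Nm(\fp_i),\quad
\mathscr L=\sum_{i=1}^t\log^*\log\Nm(\fp_i),\quad
\Pi=\prod_{i=1}^t\log\Nm(\fp_i),
\]
with $P=1$ if $t=0$. Theorems~2.1 and~2.2 of~\cite{LS} are our Theorems~\ref{thm:part}(b) and~\ref{thm:int} for polynomials with at least three distinct roots, with $\Psi$ replaced by either of
\begin{align*}
\Psi_1&=A_1(dD,D\,\#\cS)\max\{1,t\}\,P^D(\log^*P+\mathscr L)\,\Pi^D,\\
\Psi_2&=A_2(dD\fh,tD)\,t\,P^D\,\Pi^D\qquad(\text{for } t>0),
\end{align*}
where
\[
A_1(x,y)=y^{2y+3.5}2^{7y}\log(2y)x^{2y},\qquad A_2(x,y)=(2048x)^yy^{3.5}.
\]
Since $\delta\le D$ and $\log^*\Omega\le1+6\mathscr L$, we have
\[
\Psi\le64^{tD}(1+6\mathscr L)\,\Pi^D .
\]
Both $A_1(x,y)$ and $A_2(x,y)$ are at least $64^y$ for $x,y\ge1$, and $\mathscr L\le tP$. Hence $\Psi\le6\Psi_1$ and, for $t>0$, $\Psi\le7\Psi_2$. So our results contain both forms of both theorems. The factor $P^D$ and the power of the class number disappear, and the exponent $D$, which can be as large as $\fd!$, becomes $\delta\le\fd$.

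Theorem~\ref{thm:dep} contains~\cite[Theorem~2.3]{LS}, where $f$ is squarefree of degree at least $3$ and the dependence on $\cS$ is not made explicit. We do not revisit the applications to prime divisors of iterates, which are deduced in~\cite{LS} from the first two theorems.

\section{Proof of Theorem~\ref{thm:part}}

\subsection{Preliminaries}
We work in $\F$ and put $g=[\F:\Q]$. We use Matveev's theorem~\cite[Corollary~2.3]{Mat} in the multiplicative form of~\cite[Theorem~3.1]{BE}.

\begin{lemma}
\label{lem:Mat}
Embed $\F$ in $\CC$. Let $\xi=\gamma_1^{b_1}\cdots\gamma_l^{b_l}\ne1$, where $l\ge2$, $\gamma_j\in\F^*$, $b_j\in\Z$ and $b_l\ne0$. Let
\[
H_j\ge g\,h(\gamma_j)+\pi\quad(1\le j\le l),\qquad
B=\max_{1\le j\le l}|b_j|H_j/H_l .
\]
Then
\[
-\log|\xi-1|<4\cdot30^{l+4}(l+1)^{5.5}g^2\log(eg)\log(elB)\,H_1\cdots H_l .
\]
In particular, uniformly in $l$,
\[
-\log|\xi-1|\ll32^{l}H_1\cdots H_l\log^*B .
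\]
\end{lemma}

The cited statement requires $H_j\ge\max\{g\,h(\gamma_j),|\log\gamma_j|,0.16\}$. Our condition implies this for the principal logarithm, since $\bigl|\log|\gamma_j|\bigr|\le g\,h(\gamma_j)$.

Let $M=|\Delta|+1$, where $\Delta$ is the discriminant of $\F$, and call a prime ideal of $\F$ \emph{small} if its norm is at most $M$. Let $U$ be the group of $\varepsilon\in\F^*$ for which $[\varepsilon]$ involves only small primes. This group depends only on $\F$. By Dirichlet's theorem, its logarithmic embedding has finite kernel and its image is a lattice, on which the height is the restriction of a norm. So we can fix generators $\varepsilon_1,\ldots,\varepsilon_w$ of $U$ such that each $\varepsilon\in U$ can be written as
\begin{equation}
\label{eq:U}
\varepsilon=\varepsilon_1^{a_1}\cdots\varepsilon_w^{a_w},\qquad a_i\in\Z,\quad |a_i|\ll h(\varepsilon)+1 .
\end{equation}
It is classical that this is effective, see for example~\cite[Section~4.3]{EG}.

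We measure a non-zero fractional ideal $\fa$ of $\F$ by
\[
\|\fa\|=\sum_{\fq}|\ord_\fq\fa|\log\Nm(\fq),
\]
where $\fq$ runs over the prime ideals of $\F$. Then $\|\fa\|\ge\log2$ unless $\fa=[1]$. Also $\|[\xi]\|\le g\,h(\xi)+g\,h(\xi^{-1})=2g\,h(\xi)$ for $\xi\in\F^*$.

\begin{lemma}
\label{lem:Mink}
For each non-zero fractional ideal $\fa$ of $\F$ there is $\gamma\in\F^*$ such that $[\gamma]\fa^{-1}$ involves only small primes and
\[
g\,h(\gamma)\le\|\fa\|+2\log M .
\]
\end{lemma}

\begin{proof}
If $\fa$ is integral, Minkowski's theorem~\cite[Theorem~I.5.3]{Neu} gives a non-zero $\gamma\in\fa$ all of whose conjugates have modulus at most $(M\Nm(\fa))^{1/g}$. Then $g\,h(\gamma)\le\|\fa\|+\log M$, and $[\gamma]\fa^{-1}$ is an integral ideal of norm at most $M$. In general, write $\fa$ as a quotient of coprime integral ideals and take the quotient of the corresponding numbers.
\end{proof}

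We can now restate Matveev's bound in terms of ideals.

\begin{lemma}
\label{lem:ideal}
Embed $\F$ in $\CC$. Let $\xi\in\F^*$, $\xi\ne1$, and suppose that
\begin{equation}
\label{eq:fact}
[\xi]=\fq_1^{b_1}\cdots\fq_k^{b_k}\fa^{b},
\end{equation}
where $\fq_1,\ldots,\fq_k$ are $k\ge0$ distinct primes of $\F$, the fractional ideal $\fa$ involves none of them, and the exponents are integers with $b\ge1$. Then, with $W=\|\fa\|+1$,
\[
-\log|\xi-1|\ll W\log^*\bigl(h(\xi)/W\bigr)\prod_{j=1}^k\bigl(64\log\Nm(\fq_j)\bigr).
\]
\end{lemma}

\begin{proof}
If $\fa=[1]$, we may take $b=1$. Put $\fa_j=\fq_j$ for $j\le k$, $\fa_{k+1}=\fa$ and $b_{k+1}=b$. Let $\gamma_j$ be the number given by Lemma~\ref{lem:Mink} for $\fa_j$, and let
\[
H_j=\|\fa_j\|+C_1,\qquad C_1=2\log M+\pi .
\]
No prime occurs in two of the $\fa_j$, so
\[
\sum_{j=1}^{k+1}|b_j|\,\|\fa_j\|=\|[\xi]\|\le2g\,h(\xi).
\]
As $H_j\ll\|\fa_j\|$ whenever $\fa_j\ne[1]$, it follows that
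\begin{equation}
\label{eq:exp}
\sum_{j=1}^{k+1}|b_j|H_j\ll h(\xi)+1 .
\end{equation}
The number $\varepsilon=\xi\gamma_1^{-b_1}\cdots\gamma_{k+1}^{-b_{k+1}}$ lies in $U$, and $h(\varepsilon)\ll h(\xi)+1$ by~\eqref{eq:exp}. Hence~\eqref{eq:U} gives
\[
\xi=\varepsilon_1^{a_1}\cdots\varepsilon_w^{a_w}\gamma_1^{b_1}\cdots\gamma_{k+1}^{b_{k+1}},\qquad |a_i|\ll h(\xi)+1 .
\]

We apply Lemma~\ref{lem:Mat} to this product, with $\gamma_{k+1}$ as the last term and with the parameters $g\,h(\varepsilon_i)+\pi\ll1$ for the $\varepsilon_i$. Since $W\le H_{k+1}\ll W$, the bounds on the exponents give $B\ll h(\xi)/W+1$. Therefore
\[
-\log|\xi-1|\ll32^kH_1\cdots H_k\,W\log^*\bigl(h(\xi)/W\bigr).
\]
Finally, for $j\le k$ we have $H_j\le2\log\Nm(\fq_j)$, unless $\fq_j$ is one of the $O(1)$ primes of norm less than $e^{C_1}$, in which case $H_j\ll1$.
\end{proof}

\subsection{Concluding the proof}
For~(a), we may assume that $h(\alpha)$ exceeds a sufficiently large constant, depending effectively on $\K$ and $f$. Let $a_0$ be the leading coefficient of $f$ and let $e_1$ be the multiplicity of $\theta$. Write
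\[
f=a_0f_1f_2,\qquad f_1=(X-\theta)^{e_1},
\]
where $f_2\in\F[X]$ is monic of degree $e_2$ and $f_2(\theta)\ne0$. Since $f$ has a second root, $e_2\ge1$. Put
\[
\varphi=f_1^{e_2}/f_2^{e_1}\qquad\text{and}\qquad\xi=\varphi(\alpha)\in\F^* .
\]
By~\eqref{eq:funct}, $h(\xi)\ll h(\alpha)$.

\subsubsection*{--- Upper bound on $|\xi-1|$}
As $\alpha$ is an algebraic integer, $h(\alpha)$ is the mean of $\log^+|\sigma(\alpha)|$ over the $g$ embeddings $\sigma\colon\F\to\CC$. So we can embed $\F$ in $\CC$ in such a way that $|\alpha|\ge e^{h(\alpha)}$. The function $\varphi$ is a quotient of distinct monic polynomials of equal degree, so $\varphi-1$ is non-zero and vanishes at infinity. Since $h(\alpha)$ is large, we obtain $0<|\xi-1|\ll|\alpha|^{-1}$, and thus
\begin{equation}
\label{eq:close}
\xi\ne1,\qquad -\log|\xi-1|\ge h(\alpha)/2 .
\end{equation}

\subsubsection*{--- Factorisation of $\xi$}
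Let $\fq_1,\ldots,\fq_k$ be the primes of $\F$ that lie above some $\fp_i$, or occur in $[a_0]$, or occur in $[f_2(\theta)]$. Let $\fq$ be any other prime. The roots of $f$ are $\fq$-integral, and hence so are the coefficients of $f_1$ and $f_2$. If $\ord_\fq f_1(\alpha)>0$, then
\[
\alpha\equiv\theta\pmod\fq,\qquad f_2(\alpha)\equiv f_2(\theta)\not\equiv0\pmod\fq .
\]
So one of $\ord_\fq f_1(\alpha)$ and $\ord_\fq f_2(\alpha)$ is zero, and the other equals $\ord_\fq f(\alpha)=b\ord_\fq\fb$, where $\fb$ is extended to $\F$. Thus $\ord_\fq\xi$ is either $e_2b\ord_\fq\fb$ or $-e_1b\ord_\fq\fb$. This shows that~\eqref{eq:fact} holds with
\begin{equation}
\label{eq:W}
W=\|\fa\|+1\le\fd\,\delta\log\Nm(\fb)+1 .
\end{equation}

If $\fq_j$ has residue degree $\nu$ over $\fp_i$, then
\[
64\log\Nm(\fq_j)=64\nu\log\Nm(\fp_i)\le\bigl(64\log\Nm(\fp_i)\bigr)^{\nu}.
\]
The residue degrees over each $\fp_i$ add up to at most $\delta$, and the remaining $\fq_j$ belong to a finite set independent of $\cS$. Hence
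\begin{equation}
\label{eq:Omega}
\prod_{j=1}^k\bigl(64\log\Nm(\fq_j)\bigr)\ll\Omega^\delta .
\end{equation}

\subsubsection*{--- Proof of (a)}
Put $z=h(\alpha)/W$. Lemma~\ref{lem:ideal}, together with~\eqref{eq:close} and~\eqref{eq:Omega}, gives
\[
z\ll\Omega^\delta\log^*z .
\]
Since $\log^*z\le\sqrt z$ for $z\ge1$, we first get $z\ll\Omega^{2\delta}$, and then $z\ll\Omega^\delta\log^*\Omega=\Psi$. By~\eqref{eq:W}, this proves~(a).

\subsubsection*{--- Proof of (b)}
Let $H=d^{-1}\log\Nm(\fI(f(\alpha)))$. By~\eqref{eq:funct} and~(a) with $b=1$, there is $c_1$ such that
\[
h(f(\alpha))+1<c_1\Psi(H+1)=\eta^{-1}(H+1).
\]
Then~\eqref{eq:split} yields
\[
h_\cS\bigl(f(\alpha)^{-1}\bigr)=\bigl(h(f(\alpha))+1\bigr)-(H+1)<(1-\eta)\bigl(h(f(\alpha))+1\bigr),
\]
which is~(b). \qed

\section{Proofs of Theorems~\ref{thm:int} and~\ref{thm:dep}}
\label{sec:orbits}

\subsection{Common divisors of two iterates}
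Let $f$ be as in Theorem~\ref{thm:int}, let $\alpha\in\fo$, and write $\alpha_j=f^{(j)}(\alpha)$. Iterating~\eqref{eq:funct} with $C_2=C(f)$, and using $1+\fd+\cdots+\fd^{j-1}\le\fd^j$, we get
\begin{equation}
\label{eq:iter}
\bigl|h(f^{(j)}(x))-\fd^jh(x)\bigr|\le C_2\fd^j,\qquad x\in\K,\quad j\ge0 .
\end{equation}

\begin{lemma}
\label{lem:orbit}
Let $m>n\ge0$ and $\alpha_m\ne0$. Suppose that $\fI(\alpha_m)=\fb^b$ for an integer $b\ge1$ and an ideal $\fb\subseteq\fo$ containing $\alpha_n$. Then $h(\alpha)\ll\Psi$.
\end{lemma}

\begin{proof}
The number $\beta=f^{(m-n)}(0)\in\fo$ is non-zero, as $0$ is not periodic, and
\[
\beta\equiv f^{(m-n)}(\alpha_n)=\alpha_m\equiv0\pmod\fb .
\]
So $\log\Nm(\fb)\le\log\Nm([\beta])\le d\,h(\beta)\ll\fd^m$, by~\eqref{eq:iter} with $x=0$. Now~\eqref{eq:iter} and Theorem~\ref{thm:part}(a), applied to $\alpha_{m-1}$, give
\[
\fd^{m-1}\bigl(h(\alpha)-C_2\bigr)\le h(\alpha_{m-1})\ll\Psi\fd^m .
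\]
It remains to divide by $\fd^{m-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:int}}
Let $\alpha_n=a\alpha_m$ with $a\in\fo_\cS$. Then $\alpha_m\ne0$, since otherwise $\alpha_n=\alpha_m=0$ and $0$ would be periodic. As $a$ is integral outside $\cS$, we have $\alpha_n\in\fI(\alpha_m)$. So Lemma~\ref{lem:orbit} applies with $\fb=\fI(\alpha_m)$ and $b=1$. \qed

\subsection{Proof of Theorem~\ref{thm:dep}}
If $\alpha_m\alpha_n=0$, then $h(\alpha)\le C_2$ by~\eqref{eq:iter}. So let $\alpha_m\alpha_n\ne0$. If $\fI(\alpha_j)=\fo$ for some $j\in\{m,n\}$, then, as $j\ge1$, Lemma~\ref{lem:orbit} applies to the pair of indices $(j,0)$ with $\fb=\fo$.

Otherwise~\eqref{eq:dep} gives a relation $\fI(\alpha_m)^r=\fI(\alpha_n)^s$ between proper ideals of $\fo$, which forces $rs>0$. Write $s/r=b/b'$ with coprime positive integers $b$ and $b'$. By unique factorisation, there is an ideal $\fb\subseteq\fo$ with
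\[
\fI(\alpha_m)=\fb^{b}\qquad\text{and}\qquad\fI(\alpha_n)=\fb^{b'} .
\]
In particular $\alpha_n\in\fb$, and Lemma~\ref{lem:orbit} applies again. \qed

\begin{thebibliography}{99}

\bibitem{BEGsuper} A. B\'erczes, J.-H. Evertse and K. Gy\H{o}ry, `Effective results for hyper- and superelliptic equations over number fields', \textit{Publ. Math. Debrecen}, \textbf{82} (2013), 727--756.

\bibitem{BOSS} A. B\'erczes, A. Ostafe, I. E. Shparlinski and J. H. Silverman, `Multiplicative dependence among iterated values of rational functions modulo finitely generated groups', \textit{Int. Math. Res. Notices} (2021), see also \url{https://arxiv.org/abs/1811.04971}.

\bibitem{Bom} E. Bombieri, `Effective Diophantine approximation on $\mathbb{G}_m$', \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, \textbf{20} (1993), 61--89.

\bibitem{Bug} Y. Bugeaud, `$B'$', 2022, available at \url{https://arxiv.org/abs/2209.00275}.

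\bibitem{BE} Y. Bugeaud and J.-H. Evertse, `$S$-parts of terms of integer linear recurrence sequences', \textit{Mathematika}, \textbf{63} (2017), 840--851, numbering as in \url{https://arxiv.org/abs/1611.00485}.

\bibitem{BEG} Y. Bugeaud, J.-H. Evertse and K. Gy\H{o}ry, `$S$-parts of values of univariate polynomials, binary forms and decomposable forms at integral points', \textit{Acta Arith.}, \textbf{184} (2018), 151--185.

\bibitem{CP} J. Cuevas Barrientos and H. Pasten, `On the greatest prime factor of polynomial values and subexponential Szpiro in families', 2025, available at \url{https://arxiv.org/abs/2504.15971}.

\bibitem{EG} J.-H. Evertse and K. Gy\H{o}ry, \textit{Unit equations in Diophantine number theory}, Cambridge Univ. Press, 2015.

\bibitem{GV} S. S. Gross and A. F. Vincent, `On the factorization of $f(n)$ for $f(x)$ in $\Z[x]$', \textit{Int. J. Number Theory}, \textbf{9} (2013), 1225--1236.

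\bibitem{GY} K. Gy\H{o}ry and K. Yu, `Bounds for the solutions of $S$-unit equations and decomposable form equations', \textit{Acta Arith.}, \textbf{123} (2006), 9--41.

\bibitem{LS} R. Li and I. E. Shparlinski, `Effective bounds on multiplicatively dependent orbits of integer polynomials modulo $\cS$-integers', 2020, available at \url{https://arxiv.org/abs/2001.09721}.

\bibitem{Mat} E. M. Matveev, `An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II', \textit{Izv. Math.}, \textbf{64} (2000), 1217--1269.

\bibitem{Neu} J. Neukirch, \textit{Algebraic number theory}, Springer-Verlag, Berlin, 1999.

\bibitem{North} D. G. Northcott, `Periodic points on an algebraic variety', \textit{Ann. of Math.}, \textbf{51} (1950), 167--177.

\bibitem{ST} A. Schinzel and R. Tijdeman, `On the equation $y^m=P(x)$', \textit{Acta Arith.}, \textbf{31} (1976), 199--204.

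\bibitem{Silv} J. H. Silverman, \textit{The arithmetic of dynamical systems}, Springer-Verlag, New York, 2007.

\bibitem{Zan} U. Zannier, \textit{Lecture notes on Diophantine analysis}, Scuola Normale Superiore, Pisa, 2009.

\end{thebibliography}
\end{document}
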